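\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Hm}{\mathcal H^{\varphi}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{The Exact Hausdorff Measure of Subdiffusive Times\\ in the Dynamical Discrete Web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dynamical discrete web, the arrows that define a system of coalescing simple random walks are resampled in an additional time parameter $\tau$. Fontes, Newman, Ravishankar and Schertzer found exceptional values of $\tau$ at which the walk from the origin never crosses the curve $-j-K\sqrt t$, and gave bounds on their Hausdorff dimension that tend to one as $K\to\infty$. We determine the exact Hausdorff measure of these times, for every one-sided or two-sided square-root boundary. Let $p/2$ be the persistence exponent of the boundary. If $p\ge1$, there are no exceptional times. If $p<1$, the exact gauge function is
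\[
r^{1-p}\big(\log\log(1/r)\,\log\log\log(1/r)\big)^{p},
\]
and the corresponding Hausdorff measure is a deterministic multiple of a local time. The triple logarithm, which does not occur for stable regenerative sets, comes from the slow decay of the stickiness between walks at different dynamical times.
\end{abstract}

\section{Introduction}

This paper concerns the size of the set of dynamical times at which a walk in the dynamical discrete web (DyDW) stays within square-root boundaries, and so violates the law of the iterated logarithm. We first describe the model and the earlier work, and then state our results.

\bigskip
{\bf The Dynamical Discrete Web}

Each site $z=(x,t)$ of $\Z^2_{even}=\{(x,t)\in\Z^2: x+t\text{ is even}\}$ carries a stationary right-continuous process $(\xi^\tau_z)_{\tau\ge0}$, which is replaced at rate one by a fresh uniform element of $\{-1,+1\}$. Different sites are independent. We regard $\xi_z^\tau$ as an arrow from $z$ to $(x+\xi^\tau_z,t+1)$, and write $S^\tau_z$ for the path that follows the arrows from $z$ at dynamical time $\tau$. For fixed $\tau$, these paths are coalescing simple symmetric random walks. The model is due to Howitt and Warren~\cite{HW}.

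Fix $j\ge0$, $K\in(0,\infty)$ and $K'\in(0,\infty]$. We study the set
\[
\T=\{\tau\ge0:\ -j-K\sqrt t\le S_0^\tau(t)\le j+K'\sqrt t\ \text{ for all }t\ge0\},
\]
where the upper constraint is omitted if $K'=\infty$. The region is convex, so for linearly interpolated paths it is enough to consider integer $t$.

The relevant exponent $p=p(K,K')$ comes from the equation
\begin{equation}\label{ode}
\psi''(u)-u\psi'(u)+p\,\psi(u)=0 .
\end{equation}
For $K'<\infty$, it is the lowest Dirichlet eigenvalue of \eqref{ode} on $(-K,K')$. For $K'=\infty$, it is the unique root $p=p(K)\in(0,1)$ of
\begin{equation}\label{sato}
\int_0^\infty\big(1-e^{\theta K-\theta^2/2}\big)\theta^{-1-p}\,d\theta=0 .
\end{equation}
Expanding $e^{\theta K}$ turns \eqref{sato} into the series equation for $p(K)$ used in~\cite{FNRS}. The number $p/2$ is the persistence exponent of Brownian motion in the region~\cite{Br,Sa}. In both cases $p$ is positive, continuous and decreasing in the finite parameters, and it tends to $0$ when they all tend to infinity.

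\bigskip
{\bf Earlier Work}

Fontes, Newman, Ravishankar and Schertzer~\cite{FNRS} proved that the set of subdiffusive times has Hausdorff dimension one. For $K'=\infty$, they showed that $\dim_H\T\le1-p(K)$ and that $\dim_H\T\ge1-C/\log K$ for large $K$, and they conjectured that the upper bound is sharp. They also showed that the two-sided set is empty when $p(K)+p(K')>1$. Jenkins~\cite{J} proved that two-sided exceptional times exist for wide enough boundaries, with dimension bounds that again tend to one. We know of no earlier result on the exact Hausdorff measure of $\T$.

These questions originate in dynamical percolation~\cite{HPS97,SS}. On the triangular lattice, the dimension of the exceptional times was found in~\cite{GPS}, and Hammond, Pete and Schramm~\cite{HPS15} constructed a local time on them as a martingale limit. We use the same construction. For exact measures, the model result is that of Taylor and Wendel~\cite{TW}: the range of a stable subordinator of index $1-p$ has gauge $r^{1-p}(\log\log(1/r))^p$, and its Hausdorff measure is a multiple of local time. One might expect the same gauge for $\T$. Our main theorem shows that $\T$ has measure zero in that gauge.

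\bigskip
{\bf Main Results}

For small $r>0$, put
\[
\varphi(r)=r^{1-p}\Big(\log\log\frac1r\ \log\log\log\frac1r\Big)^{p},
\]
and let $\Hm$ be the Hausdorff measure with gauge $\varphi$. Let $A^\tau_t$ be the event that $S_0^\tau$ obeys the constraints up to time $t$, and let $h$ be the positive space-time harmonic function of the killed walk given by Lemma~\ref{rw}. For $p<1$, the {\it local time} is the random measure
\[
\mu(d\tau)=\lim_{t\to\infty}h(S^\tau_0(t),t)\,1_{A_t^\tau}\,d\tau .
\]
We will see that it exists and has intensity $h(0,0)>0$.

\begin{teo}\label{main}
Let $j\ge0$, $K\in(0,\infty)$ and $K'\in(0,\infty]$.
\begin{itemize}
\item[(i)] If $p\ge1$, then $\T$ is almost surely empty.
\item[(ii)] If $p<1$, which is always the case when $K'=\infty$, there is a deterministic $c_*\in(0,\infty)$ such that, almost surely,
\begin{equation}\label{identity}
\Hm(\T\cap B)=c_*\,\mu(B)\quad\text{for every Borel set }B\subset[0,\infty).
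\end{equation}
Moreover, almost surely $\T\ne\emptyset$, and $0<\Hm(\T\cap J)<\infty$ for every bounded open interval $J$ that meets $\T$.
\end{itemize}
\end{teo}

In particular $\dim_H\T=1-p$ when $p<1$. For $K'=\infty$ this is the value conjectured in~\cite{FNRS}, and letting $K\to\infty$ recovers the dimension one theorem of that paper. We do not compute $c_*$.

The gauge reflects the upper tail of the local time.

\begin{teo}\label{tail}
Let $p<1$. There are $c,C\in(0,\infty)$ such that, for all small $r$ and $C\le\lambda\le c/r$,
\[
c\,r^p e^{-C\lambda/\log\lambda}\le\P\big(\mu([0,r])>\lambda^pr^{1-p}\big)\le C\,r^pe^{-c\lambda/\log\lambda}.
\]
\end{teo}

Here is an informal account of the factor $\log\lambda$. A mass $\lambda^pr^{1-p}$ is produced when a positive fraction of the walks with $\tau\in[0,r]$ survive up to the spatial scale $L=\lambda/r$. On that scale, walks decorrelate in dynamical time $1/L$, which suggests that $\lambda$ independent walks must be controlled. However, the correlation between the walks at $\tau$ and $\sigma$ decays only like $1/(L|\tau-\sigma|)$. As a result, the whole family occupies only about $\lambda/\log\lambda$ sites in a window of length $L$, and only the arrows at those sites need to be biased. A related effect of non-summable correlations occurs in the persistence of Gaussian processes~\cite{DM}. The two estimates that make this precise, Lemmas~\ref{conc} and~\ref{range}, are the main new ingredients.

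Section~\ref{sens} bounds the rate at which the killed walk changes with $\tau$, and Section~\ref{tame} deduces Theorem~\ref{main}(i). Theorem~\ref{tail} is proved in Section~\ref{ld} and Theorem~\ref{main}(ii) in Section~\ref{haus}. Estimates for a single walk are proved in the Appendix.

Constants $c,C\in(0,\infty)$ depend only on $j,K,K'$ and may change from line to line, and $\asymp$ denotes equality up to such factors. We write $|I|$ for Lebesgue measure and $\#$ for cardinality. The $\sigma$-field $\F_t$ is generated by the entire arrow processes at the sites with time coordinate less than $t$.

\section{Sensitivity of the Killed Walk}\label{sens}

In this section $p\le1$. Let $D$ be the set of sites $(x,t)$ with $|x|\le t$ and $-j-K\sqrt t\le x\le j+K'\sqrt t$. Put
\[
\delta(x,t)=1+\min\{x+j+K\sqrt t,\ j+K'\sqrt t-x\},
\]
omitting the second entry if $K'=\infty$, and put
\[
g_t=(1+t)^{(p-1)/2},\qquad \kappa=\tfrac14\min\{1,K,K'\}.
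\]
Under $\P_z$, the symbol $S^\tau$ stands for the path from $z$. The event $A_t^\tau$, the set $\T$ and the measure $\mu$ then refer to that path. When $A^\tau_t$ occurs we call $\tau$ {\it alive} at time $t$. The killed walk $\bar S^\tau(t)$ equals $S^\tau(t)$ on $A_t^\tau$ and a cemetery state otherwise. We drop the superscript when only one fixed $\tau$ is involved.

\begin{lem}\label{rw}
There is a function $h$, vanishing off $D$, such that for $z=(y,s)\in D$ and $t\ge s$,
\begin{gather}
h(z)=\frac{h(y-1,s+1)+h(y+1,s+1)}2,\qquad |h(y\pm1,s+1)-h(z)|\le Cg_s,\label{harm}\\
h(z)\asymp\delta(z)\big(\delta(z)+\sqrt s\big)^{p-1},\label{size}\\
\P_z(A_t)\le \frac{C\,h(z)}{g_t\sqrt{1+t-s}},\label{surv}\\
\P_z\big(A_t,\ |S(t)|\le\kappa\sqrt t\big)\ge c\,h(z)\,t^{-p/2}\quad\text{if }t\ge\max\{C,4s,y^2\}.\label{bulk}
\end{gather}
\end{lem}

The proof is in the Appendix. Three consequences will be used often: $h(z)\le Cg_s\delta(z)$; $h(z)\asymp s^{p/2}$ if $s\ge1$ and $|y|\le2\kappa\sqrt s$; and $\P_z(A_t)\le Ch(z)t^{-p/2}$ if $t\ge\max\{1,2s\}$. By \eqref{harm},
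\[
H^\tau_t=h(S^\tau(t),t)\,1_{A^\tau_t}
\]
is an $(\F_t)$-martingale for each $\tau$. The aim of this section is the following bound.

\begin{prop}\label{jumps}
Let $z=(y,s)\in D$, let $t\ge s$ and let $I$ be an interval. Under $\P_z$, the expected number of jumps of $\tau\mapsto\bar S^\tau(t)$ in $I$ is at most $C|I|h(z)/g_t$.
\end{prop}

We first estimate how long two neighboring paths stay apart. For later use we allow biased arrows.

\begin{lem}\label{pair}
Consider independent arrows whose means are at most $\bar v$ in absolute value. Let $Y^\pm_k$ be the positions after $k$ steps of the paths started at the same time from $y\pm1$. There are absolute constants $c_0\in(0,1)$ and $C$ with the following properties.
\begin{itemize}
\item[(a)] Let $a\ge1$ be an integer with $a\bar v\le c_0$, and let $\rho$ be the first $k$ such that $k=a^2$ or $\max_\pm|Y_k^\pm-y|=a$. Then $\P(Y^+_\rho\ne Y^-_\rho)\le16/a$.
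\item[(b)] For all $k\ge0$, $\P(Y^+_k\ne Y_k^-)\le C((1+k)^{-1/2}+\bar v)$.
\item[(c)] If $\ell\ge1$, $\ell\bar v\le c_0$ and $k\le\ell^2$, then
\[
\E\big[e^{|Y_k^\pm-y|/\ell}\big]\le C,\qquad \E\big[e^{|Y_k^\pm-y|/\ell};\,Y_k^+\ne Y_k^-\big]\le C(1+k)^{-1/2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\Delta=Y^+-Y^-$, $\Sigma=Y^++Y^--2y$ and
\[
U_k=2\Delta_k(4a-\Delta_k)+\Sigma_k^2+k .
\]
Up to time $\rho$ we have $\Delta+|\Sigma|\le2a$, and so $U_k\ge\Delta_k^2+\Sigma_k^2+k$. In particular $U_\rho\ge a^2$. Before $\rho$ and before the paths meet, their steps are independent and the drift of $U$ is $-1+O(a\bar v)$. This is negative if $c_0$ is small. Since $U_0\le16a$, optional stopping gives (a).

For (b), take $a=\lfloor\min\{\sqrt k,c_0/\bar v\}\rfloor$; the claim is trivial if $a=0$. The first bound in (c) holds because each step $\xi$ satisfies $\E e^{\pm\xi/\ell}\le1+C/\ell^2$. For the second, with $k\ge1$, apply (a) with $a=\lfloor\sqrt k\rfloor\le\ell$, and then apply the first bound to the steps after $\rho$.
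\end{proof}

\begin{proof}[Proof of Proposition~\ref{jumps}]
As is usual in dynamical percolation, we count pivotal sites. For $(x,k)\in D$ with $k<t$, let $\pi(x,k)$ be the probability that the killed walks from $(x\pm1,k+1)$ are in different states at time $t$. Each arrow switches at rate $1/2$, so the expected number of jumps is
\begin{equation}\label{piv}
\frac{|I|}2\sum_{k=s}^{t-1}\sum_x\P_z(\bar S(k)=x)\,\pi(x,k).
\end{equation}
We claim that
\begin{equation}\label{pibound}
\pi(x,k)\le \frac{Cg_k}{g_t\sqrt{t-k}}.
\end{equation}
Since $g_k\ge g_t$, we may assume $t-k\ge4$. Write $\delta=\delta(x,k)$, and use Lemma~\ref{pair}(a) with $a=\lfloor\min\{\delta,\frac12\sqrt{t-k}\}\rfloor$. Both paths are in $D$ before step $\rho$. Their final states can therefore differ only if $Y_\rho^+\ne Y_\rho^-$, which has probability at most $16/a$. This proves \eqref{pibound} when $\delta\ge\frac12\sqrt{t-k}$.

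In the remaining case $a\ge\delta/2$. The states can differ only if, in addition, one of the two walks survives until time $t$. At step $\rho$ each is within distance $\delta$ of $x$, at a time at most $k+1+\delta^2$. The value of $h$ there is at most $Cg_k\delta$. By \eqref{surv}, the conditional survival probability is at most $Cg_k\delta/(g_t\sqrt{t-k})$, and \eqref{pibound} follows.

By \eqref{surv} and \eqref{pibound}, the expression \eqref{piv} is at most
\[
\frac{C|I|h(z)}{g_t}\sum_{k=s}^{t-1}\frac1{\sqrt{(1+k-s)(t-k)}}\le\frac{C|I|h(z)}{g_t}.\qedhere
\]
\end{proof}

\section{Tameness}\label{tame}

Here we prove Theorem~\ref{main}(i). After increasing $K$ and $K'$ if necessary, we may assume that $p=1$, so that $g_t=1$. We follow the plan of~\cite{HPS97}: the exceptional times are locally finite in number, and reversibility then forces them to be absent.

The set of $\tau\in[0,1]$ that are alive at time $t$ decreases in $t$, and its Lebesgue measure tends to zero almost surely. By Proposition~\ref{jumps}, its number $N_t$ of components has bounded expectation. Any two points of $\T\cap[0,1]$ eventually lie in different components. By Fatou's lemma,
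\[
\#(\T\cap[0,1])\le\liminf_tN_t<\infty\quad\text{a.s.}
\]
Thus $\T$ is locally finite.

The arrow configuration is a Feller process on a compact product space, symmetric with respect to the uniform product measure. The set $\T$ consists of its visits to a closed set $F$ of measure zero. We use two standard facts. The points of $F$ that are not regular for $F$ form a semipolar set~\cite[II.3.3]{BG}. For a symmetric process, a semipolar set is almost surely not visited at positive times by the stationary process~\cite[Theorem 4.1.3]{FOT}. Hence the first visit to $F$, if there is one, is at a regular point. By the strong Markov property, further visits accumulate at that time. This contradicts local finiteness, so $\T=\emptyset$ almost surely.

\section{Large Deviations of the Local Time}\label{ld}

From now on $p<1$. Put $\mu_t(d\tau)=H_t^\tau\,d\tau$. For each bounded interval $I$, the process $\mu_t(I)$ is a nonnegative martingale.

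\subsection{Upper Bound}

\begin{prop}\label{up}
There is a constant $C_1$ with the following property. Let $I$ be an interval of length $r\le1$, let $\lambda\ge2$, and let $z=(y,s)\in D$ satisfy $s\le r^{-2}$ and $h(z)\le(\lambda/r)^p$. Then
\[
\P_z\Big(\sup_t\mu_t(I)>C_1\lambda^pr^{1-p}\Big)\le Ch(z)\,r^p\,e^{-c\lambda/\log\lambda}.
\]
\end{prop}

The proof rests on a concentration inequality for averages over $\tau$, which holds whatever the initial positions of the walks.

\begin{lem}\label{conc}
Let $J$ be an $\F_t$-measurable finite union of intervals, of diameter at most $1$ and with $|J|\le m$. Let $L\ge1$ with $L^2$ an integer, and put $\Lambda=\log(e+mL)$. Let $\tau\mapsto a_s^\tau\in[-1,1]$ be $\F_s$-measurable step functions, and set
\[
M_n=\sum_{s=t}^{n-1}\int_Ja^\tau_s\,\big(S^\tau(s+1)-S^\tau(s)\big)\,d\tau .
\]
Then, for $0<\e\le1$,
\[
\P\Big(\max_{t\le n\le t+L^2}M_n\ge\e mL\ \Big|\ \F_t\Big)\le2e^{-c\e^2mL/\Lambda}.
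\]
\end{lem}

\begin{proof}
We condition on $\F_t$ throughout. Put
\[
J_{y,s}=\{\tau\in J:S^\tau(s)=y\},\qquad q_s=\sum_y|J_{y,s}|^2,\qquad Q=\sum_{s=t}^{t+L^2-1}q_s .
\]
The quantity $Q$ controls the quadratic variation of $M$. We bound it by a discrete Tanaka formula, integrated over pairs of dynamical times. Define
\[
\chi(\tau,\sigma)=\min\{L,|\tau-\sigma|^{-1}\},\qquad f(u)=L(1-e^{-|u|/L}),
\]
\[
\Phi_s=\iint_{J^2}\chi(\tau,\sigma)\,f\big(S^\tau(s)-S^\sigma(s)\big)\,d\tau\,d\sigma .
\]
For every $\tau$ we have $\int_J\chi(\tau,\sigma)\,d\sigma\le4\Lambda$. Hence $0\le\Phi_s\le4m\Lambda L$.

Suppose that two walks, with next steps $\xi$ and $\xi'$, differ by $u\ne0$. Since $u$ is even, their difference cannot jump across zero. The increment of $f$ is therefore at least $f'(u)(\xi-\xi')-2/L$. If $u=0$, the increment is $f(2)1_{\{\xi\ne\xi'\}}$. Grouping terms by sites gives
\[
\Phi_{s+1}-\Phi_s\ge\sum_y\zeta_y-\frac{8m\Lambda}L,
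\]
where
\begin{align*}
\zeta_y={}&2\int_{J_{y,s}}\int_{J\setminus J_{y,s}}\chi(\tau,\sigma)f'(y-S^\sigma(s))\,\xi^\tau_{(y,s)}\,d\sigma\,d\tau\\
&+f(2)\iint_{J_{y,s}^2}\chi(\tau,\sigma)\,1\{\xi^\tau_{(y,s)}\ne\xi^\sigma_{(y,s)}\}\,d\sigma\,d\tau .
\end{align*}
Given $\F_s$, the $\zeta_y$ are independent and $|\zeta_y|\le8\Lambda|J_{y,s}|$. The first term of $\zeta_y$ is centered. In the second, $f(2)\ge1/2$, and the arrows differ with probability $(1-e^{-|\tau-\sigma|})/2\ge|\tau-\sigma|/4$. Also $\chi(\tau,\sigma)|\tau-\sigma|=1$ when $|\tau-\sigma|\ge1/L$. It follows that
\[
\sum_y\E[\zeta_y\mid\F_s]\ge\frac18\Big(q_s-\frac{2m}L\Big).
\]
Take $\theta=1/(512\Lambda^2)$. Hoeffding's lemma gives
\begin{align*}
\E\big[e^{-\theta(\Phi_{s+1}-\Phi_s)}\mid\F_s\big]
&\le\exp\Big(-\frac{\theta q_s}8+32\theta^2\Lambda^2q_s+\frac{9\theta m\Lambda}L\Big)\\
&=\exp\Big(-\frac{\theta q_s}{16}+\frac{9\theta m\Lambda}L\Big).
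\end{align*}
Iterating over the $L^2$ steps and using the bounds on $\Phi$, we get $\E e^{\theta Q/16}\le e^{13\theta m\Lambda L}$. Therefore
\begin{equation}\label{Qbound}
\P(Q>224\,m\Lambda L)\le e^{-mL/(512\Lambda)}.
\end{equation}

Given $\F_s$, the increment $M_{s+1}-M_s$ is a sum over $y$ of independent centered variables bounded by $|J_{y,s}|$. So $\exp(\beta M_n-\frac12\beta^2\sum_{s=t}^{n-1}q_s)$ is a supermartingale for every $\beta$. The maximal inequality, optimized in $\beta$, yields
\[
\P\big(\max_nM_n\ge\e mL,\ Q\le224\,m\Lambda L\big)\le e^{-\e^2mL/(448\Lambda)}.
\]
Together with \eqref{Qbound}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{up}]
Let $T$ be the least even integer with $T\ge(\lambda/r)^2$, and put $b=T^{p/2}$. Then $T\ge4s$ and $h(z)\le b$.

To use Lemma~\ref{conc} we must control the measure of the alive set. The martingale $\mu_t(I)$ does not do this well enough, because $h$ is small near the boundary, so we add a second harmonic function. Increase $K$ and $K'$ by a small fixed amount, in such a way that the new exponent $p'$ satisfies $2p-1<p'<p$. Let $h'$ be the function of Lemma~\ref{rw} for the larger region, and define
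\[
W(x,t)=h(x,t+T)+T^{(p-p')/2}h'(x,t+T).
\]
If $(x,t)\in D$, then $(x,t+T)\in D$. Hence $W$ has the mean value property on $D$, with increments at most $Cg_{t+T}$. Furthermore, on $D$,
\begin{equation}\label{W}
W\ge cb\,(1+t/T)^{p'/2},\qquad W\ge ch,\qquad W\le C(h+b)\ \text{ if }t\le T .
\end{equation}
All three bounds come from \eqref{size}. The first holds because $(x,t+T)$ is at distance at least $c\sqrt{t+T}$ from the enlarged boundary. For $t\le T$ we have $\delta(x,t+T)\asymp\delta(x,t)+\sqrt T$, so $W\asymp(\delta(x,t)+\sqrt T)^p\asymp h+b$. For $t\ge T$, the second bound follows from $\delta(x,t+T)\ge\delta(x,t)$.

Set
\[
X_t=\frac{\mu_t(I)}r,\qquad Z_t=\frac1r\int_IW(S^\tau(t),t)\,1_{A_t^\tau}\,d\tau .
\]
With $\nabla W(x,t)=\frac12(W(x+1,t+1)-W(x-1,t+1))$, we have
\begin{equation}\label{dZ}
Z_{t+1}-Z_t\le\frac1r\int_I1_{A_t^\tau}\nabla W(S^\tau(t),t)\,\big(S^\tau(t+1)-S^\tau(t)\big)\,d\tau .
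\end{equation}
In particular $Z$ is a nonnegative supermartingale. By \eqref{W} and \eqref{surv}, $X\le CZ$ and $\E_zZ_T\le Ch(z)$.

Let $\rho$ be the first $t$ such that either $t<T$ and $X_t>b$, or $t\ge T$ and $Z_t>b$. By the maximal inequality,
\[
\P_z(\rho<\infty)\le Ch(z)/b\le Ch(z)r^p .
\]
Before $\rho$ we have $X\le Cb$. The upward increments of $X$ and $Z$ are bounded by a constant, so \eqref{W} gives $Z_\rho\le C'b$ on $\{\rho<\infty\}$, for some constant $C'$. It now suffices to show that, on this event,
\begin{equation}\label{goal}
\P_z\Big(\sup_{t\ge\rho}Z_t>(C'+1)b\ \Big|\ \F_\rho\Big)\le Ce^{-c\lambda/\log\lambda}.
\end{equation}

For $k\ge0$, let block $k$ consist of the steps $t\to t+1$ with $t\ge\rho$ and $4^kT\le t+T<4^{k+1}T$. It has at most $L_k^2$ steps, where $L_k=2^{k+1}\sqrt T$, and on it $|\nabla W|\le CL_k^{p-1}$. Suppose that $Z\le(C'+1)b$ at the start of the block. By \eqref{W}, the alive part of $I$ then has measure at most $m_k=Cr2^{-kp'}$. Note that $m_kL_k\asymp\lambda2^{k(1-p')}$.

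Since $p'>2p-1$, we can choose $\beta$ with $p-p'<\beta<(1-p')/2$. Apply Lemma~\ref{conc} to \eqref{dZ}, with $J$ the alive part of $I$ and $\e_k=\e_02^{-k\beta}$. Within the block, $Z$ rises above its initial value by at most
\[
Cr^{-1}L_k^{p-1}\e_km_kL_k\le C\e_02^{-k(\beta-p+p')}\,b,
\]
except on an event of conditional probability at most
\[
2\exp\Big(-c\e_0^2\,\frac{2^{k(1-p'-2\beta)}}{1+k}\,\frac\lambda{\log\lambda}\Big).
\]
Fix $\e_0$ so small that these rises sum to at most $b$. If none of the excluded events occurs, then $Z\le(C'+1)b$ at all times after $\rho$, by induction on $k$. Summing their probabilities gives \eqref{goal}.
\end{proof}

We can now construct $\mu$. Let $|I|=r\le1$ and $s\le r^{-2}$. Put $u_0=C_1\max\{2^pr^{1-p},rh(z)\}$. Bound $\P_z(\sup_t\mu_t(I)>u)$ by $rh(z)/u$ for $u\le u_0$, and by Proposition~\ref{up} for $u>u_0$. Integrating against $2u\,du$ gives
\begin{equation}\label{L2}
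\E_z\Big[\sup_t\mu_t(I)^2\Big]\le C\big(r^2h(z)^2+r^{2-p}h(z)\big).
\end{equation}
By subdivision, $\mu_t(I)$ converges almost surely and in $L^2$ for every bounded interval $I$. Using intervals with rational endpoints, we see that $\mu_t$ almost surely converges vaguely to a Radon measure $\mu$, and that
\begin{equation}\label{closure}
\E_z[\mu(I)\mid\F_t]=\mu_t(I),\qquad\E_z\,\mu(I)=h(z)|I| .
\end{equation}

\subsection{Lower Bound}

\begin{prop}\label{low}
There are a negative power of two $\e$ and constants $c_1,C_2,N_0$ with the following property. Let $N_0\le N\le n$ be integers, and put $r=2^{-n}$ and $T=(\e2^N/r)^2$. Let $I$ be an interval of length $r$, let $\tau\in I$, and let $z=(y,s)\in D$ satisfy $\max\{4s,y^2\}\le(\e/r)^2$. Then
\[
\P_z\big(H_T^\tau\ge c_1T^{p/2},\ \mu_T(I)\ge c_1rT^{p/2}\big)\ge h(z)\,r^p\,e^{-C_22^N/N}.
\]
\end{prop}

We will bias the arrows so as to confine the walks. The cost depends on the number of sites that they occupy, so we study
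\[
R_t(I)=\{S^\tau(t):\tau\in I\}.
\]
In a {\it biased} DyDW, the arrow at $z$ is resampled at rate one from a law with deterministic mean $v_z$. The arrow processes remain independent, stationary and reversible.

\begin{lem}\label{range}
There are absolute constants $r_0>0$ and $C$ with the following property. Let $r\le r_0$ be a power of two, let $m\ge1$ be an integer, and let $L\ge2^m/r$. In a biased DyDW, start the walks from a common site at a time no later than $t-(2^m/r)^2$. Assume that $|v_z|\le r2^{-m}$ at all sites with time coordinate in $[t-(2^m/r)^2,t]$. Then
\[
\E\,\#\big(R_t([0,r])\cap[-L,L]\big)\le CrL/m .
\]
\end{lem}

\begin{proof}
Let $w(y)=e^{-|y|/L}$. For a set of positions $E$, write $w(E)=\sum_{y\in E}w(y)$. Define
\[
u(d)=\frac{\E\,w(R_t([0,d]))}{dL}>0 .
\]
We will show that
\begin{equation}\label{rec}
u(2d)\le u(d)-c\,u(d)^2\qquad\text{for }d=r2^{-m},\dots,r/2 .
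\end{equation}
This gives $1/u(2d)\ge1/u(d)+c$. Hence $u(r)\le1/(cm)$, which proves the lemma.

Let $\eta\le c_0$ be a small power of two, to be fixed below, and take $r_0=\eta^2$. Put $\ell=\eta/d\le L$. Lemma~\ref{pair}(c) applies between times $t-\ell^2$ and $t$. Divide the sites at time $t-\ell^2$ into boxes $B$ of $\eta\ell$ consecutive sites, and let $y_B$ be the leftmost position in $B$. Let $\Xi_B$ be the set of positions at time $t$ of all the paths from $B$, over all $\tau\in[0,2d]$. Let $e_B\in\Xi_B$ be the position reached from $y_B$ at $\tau=0$. We claim that, both for $\phi=w$ and for $\phi\equiv1$,
\begin{equation}\label{extra}
\E\,\phi(\Xi_B\setminus\{e_B\})\le C\eta\,\phi(y_B),
\end{equation}
with $C$ independent of $\eta$.

In both cases $\phi(y')\le\phi(y)e^{|y-y'|/\ell}$. At a fixed $\tau$, consider the positions of the paths from $B$ after $k\le\ell^2$ steps. The leftmost has expected weight at most $C\phi(y_B)$. Each of the others is reached by the right member of a pair of initially neighboring paths that have not met. By Lemma~\ref{pair}(c), their total expected weight is at most $C\phi(y_B)\eta\ell/\sqrt{1+k}$. With $k=\ell^2$, this bounds the contribution of $\tau=0$ to \eqref{extra}.

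Any further point of $\Xi_B$ first appears when an arrow switches at a site that is occupied after some number $k<\ell^2$ of steps. The paths from the two successors of that site must be apart at time $t$, and the new point is the endpoint of one of them. Arrows at different sites are independent and stationary. So Lemma~\ref{pair}(c) bounds the expected weight of these points by
\[
C\,d\,\phi(y_B)\sum_{k=0}^{\ell^2-1}\frac{\ell}{\sqrt{1+k}}\,\frac1{\sqrt{\ell^2-k}}\le Cd\ell\,\phi(y_B)=C\eta\,\phi(y_B).
\]
This proves \eqref{extra}.

By Chebyshev's inequality, $|e_B-y_B|\le3\ell$ with probability at least $3/4$. By \eqref{extra} with $\phi\equiv1$, we can therefore fix $\eta$ so that
\[
G_B=\{\Xi_B=\{e_B\},\ |e_B-y_B|\le3\ell\}
\]
has probability at least $1/2$. From now on constants may depend on $\eta$.

Let $\pi_B$ be the probability that $R_{t-\ell^2}([0,d])$ meets $B$. Since $\Xi_B$ is independent of $\F_{t-\ell^2}$ and $\E\,w(\Xi_B)\le Cw(y_B)$,
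\begin{equation}\label{first}
dL\,u(d)\le C\sum_Bw(y_B)\pi_B .
\end{equation}
Given the arrow configuration at dynamical time $d$, the events that $B$ is met by $R_{t-\ell^2}([0,d])$ and by $R_{t-\ell^2}([d,2d])$ are independent. By reversibility they have the same conditional probability. So both occur with probability at least $\pi_B^2$. If the independent event $G_B$ also occurs, then $e_B$ belongs to $R_t([0,d])\cap R_t([d,2d])$. A given point arises in this way from a bounded number of boxes. Hence
\[
\E\,w\big(R_t([0,d])\cap R_t([d,2d])\big)\ge c\sum_Bw(y_B)\pi_B^2\ge c\,dL\,u(d)^2 .
\]
The last step uses the Cauchy--Schwarz inequality, \eqref{first} and $\sum_Bw(y_B)\le CdL$. Inclusion--exclusion for $R_t([0,2d])$ now gives \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
Put $L_k=\e2^k/r$ and $t_k=L_k^2$, so that $T=t_N$. Consider the event that, at time $t_0$, all of $I$ is alive and at one site $y'$ with $|y'|\le\kappa L_0$. By \eqref{bulk} and Proposition~\ref{jumps}, its probability is at least $(c-C\e)h(z)L_0^{-p}$. Fix $\e$ small, so that this is at least $c\,h(z)r^p$. From now on all walks start from such a site $(y',t_0)$.

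Call $\sigma\in I$ {\it confined} if $|S^\sigma(t)|\le2\kappa L_k$ whenever $0\le k<N$ and $t_k\le t\le t_{k+1}$. A confined $\sigma$ is alive at time $T$, with $H_T^\sigma\ge cT^{p/2}$. Let $E$ be the event that $\tau$ is confined and that the confined times have measure at least $r/2$. It suffices to prove
\begin{equation}\label{PE}
\P(E)\ge e^{-C2^N/N}.
\end{equation}

Let $\Gamma$ be a large constant, and put $\Gamma_k=\Gamma(N-k)$ and $v_k=\Gamma_k/L_k$. The $v_k$ decrease, and $v_0\le1/2$ if $N_0$ is large. Let $\tilde\P$ be the biased DyDW in which the arrow at $(x,t)$ has mean $-v_k\,\mathrm{sgn}(x)$ if $t_k\le t<t_{k+1}$, $0\le k<N$ and $|x|\le2\kappa L_k$. All other arrows have mean zero.

Under $\tilde\P$, the process $\cosh(v_kS(t))-v_k^2t$ is a supermartingale on $[t_k,t_{k+1}]$ until $|S|$ exceeds $2\kappa L_k$. This follows from $\cosh v-1\le\min\{v^2,v\sinh v\}$ for $0\le v\le1$. A walk confined up to time $t_k$ has $|S(t_k)|\le\kappa L_k$. Hence, for every $\sigma$,
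\[
\tilde\P(\sigma\text{ is not confined})\le\sum_{k<N}\frac{\cosh(\kappa\Gamma_k)+3\Gamma_k^2}{\cosh(2\kappa\Gamma_k)}\le\frac16,
\]
once $\Gamma$ is fixed large enough. Markov's inequality gives $\tilde\P(E)\ge1-\frac16-\frac13=\frac12$.

For $t=t_0,\dots,T-1$ in turn, reveal the arrow processes on $I$ at the sites $(x,t)$ with $x\in R_t(I)$. The set $R_t(I)$ is known from the earlier steps, and the revealed data determine $E$. Let $\mathrm{Ent}$ be the relative entropy of their law under $\tilde\P$ with respect to their law under $\P$. An arrow process on $I$ uses $1+r$ coin tosses on average. So a revealed site with mean $v$ contributes at most $2v^2$. By the chain rule,
\begin{equation}\label{ent}
\mathrm{Ent}\le6\sum_{k<N}\Gamma_k^2\max_{t_k\le t<t_{k+1}}\tilde\E\,\#\big(R_t(I)\cap[-L_k,L_k]\big).
\end{equation}

For $k\le N/4$, bound $\#R_t(I)$ by one plus the number of jumps of $\sigma\mapsto S^\sigma(t)$ in $I$. Counting as in \eqref{piv} and using Lemma~\ref{pair}(b), we get
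\[
\tilde\E\,\#R_t(I)\le1+Cr(\sqrt t+tv_0)\le CN4^k .
\]
For $k>N/4$, use Lemma~\ref{range} with $L=L_k$ and $m=\lfloor N/8\rfloor$. Its hypotheses hold if $N_0$ is large. Indeed $2^m/r\le L_k/2$, so $t-(2^m/r)^2\ge t_{k-1}$, and from time $t_{k-1}$ on the biases are at most $v_{k-1}\le r2^{-m}$. The expectation in \eqref{ent} is then at most $C2^k/N$. Altogether,
\[
\mathrm{Ent}\le CN^32^{N/2}+\frac CN\sum_{k<N}(N-k)^22^k\le\frac{C2^N}N .
\]
The standard inequality $\tilde\P(E)\log(1/\P(E))\le\mathrm{Ent}+\log2$ now gives \eqref{PE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
The upper bound follows from Proposition~\ref{up}. For the lower bound, we may assume by monotonicity that $r=2^{-n}$. Let $I=[0,r]$. Choose the least $N$ for which $a=c_1r(\e2^N/r)^p$ exceeds $2\lambda^pr^{1-p}$. Then $2^N\asymp\lambda$, and $N_0\le N\le n$ in the stated range of $\lambda$. Let $F$ be the event in Proposition~\ref{low}, with $z$ the origin. By \eqref{closure}, $\E[\mu(I);F]\ge a\P(F)$. By the Cauchy--Schwarz inequality and \eqref{L2},
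\[
\P\big(\mu(I)\ge a/2\big)\ge\frac{a^2\P(F)^2}{4\,\E[\mu(I)^2]}\ge c\,r^pe^{-2C_22^N/N}.\qedhere
\]
\end{proof}

\section{Hausdorff Measure of Exceptional Times}\label{haus}

We now prove Theorem~\ref{main}(ii). We first compare $\Hm$ with $\mu$ in both directions, using the density method of Rogers and Taylor~\cite{RT} and a cover by good and bad intervals as in~\cite{TW}. We then show that the ratio is constant, and that $\mu$ charges every open interval that meets $\T$. Dyadic intervals are half-open, and those of level $n$ have length $2^{-n}$. Note that
\[
\varphi(2^{-n})\asymp2^{-n(1-p)}(\log n\,\log\log n)^p .
\]

\subsection{Lower Bound}

\begin{prop}\label{Hlow}
For every $z\in D$, $\P_z$-almost surely, $\mu(B)\le C\,\Hm(\T\cap B)$ for all Borel sets $B$. In particular, $\mu$ has no atoms.
\end{prop}

\begin{proof}
Let $I$ be dyadic of a large level $n$, and put $r=2^{-n}$ and $\lambda=C'\log n\log\log n$. Summing Proposition~\ref{up} over the values $2^i\lambda$, $i\ge0$, gives
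\[
\E_z\big[\mu(I);\ \mu(I)>C_1\lambda^pr^{1-p}\big]\le Ch(z)\,r\,e^{-c\lambda/\log\lambda}\le Ch(z)\,r\,n^{-2},
\]
if the constant $C'$ is large enough. Sum this over the dyadic subintervals of a bounded interval, and then over $n$. We find that, almost surely, $\mu$-almost every $\tau$ belongs to one of the increasing sets
\[
F_k=\{\tau:\ \mu(I)\le C\varphi(|I|)\text{ for all dyadic }I\ni\tau\text{ of level at least }k\}.
\]
A set $U$ with diameter in $[2^{-n-1},2^{-n})$ meets at most two intervals of level $n$. So $\mu(U\cap F_k)\le C\varphi(\mathrm{diam}\,U)$ for all $U$ of small enough diameter. It follows that $\mu(B)\le C\Hm(B)$ for all Borel $B$, and that $\mu$ has no atoms.

Finally, $\mu$ is carried by the closed set $\bigcap_t\overline{\{\tau:A_t^\tau\text{ occurs}\}}$. This set differs from $\T$ only by switching times of arrows, which are countable. So $\mu$ is carried by $\T$.
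\end{proof}

Since $\T$ differs from a random closed set by countably many points, $\Hm(\T\cap J)$ is a random variable for each interval $J$.

\subsection{Upper Bound}

\begin{prop}\label{Hup}
Almost surely, $\Hm(\T\cap B)\le C\mu(B)$ for all Borel sets $B$.
\end{prop}

\begin{proof}
By outer regularity of $\mu$, it is enough to treat a fixed dyadic interval $J$. Let $n$ be large, and let $N$ be the largest integer with $C_22^N/N\le\frac14\log n$. Then $2^N\asymp\log n\log\log n$. Put $m=\lfloor\sqrt n\rfloor$ and, with $\e$ as in Proposition~\ref{low},
\[
r_i=2^{-n-im},\qquad T_i=(\e2^N/r_i)^2,\qquad1\le i\le m .
\]
For a dyadic interval $I$ of length $r_i$, write $T(I)=T_i$. Call $I$ {\it rich} if $\mu_{T_i}(I)\ge c_1r_iT_i^{p/2}$. Since $2^{-2n}\le r_i\le2^{-n}$, every rich interval satisfies
\begin{equation}\label{rich}
\varphi(|I|)\le C\mu_{T(I)}(I).
\end{equation}

We first show that a surviving time is unlikely to miss all the rich intervals. Fix $\tau$, and let $I_i$ be the dyadic interval of length $r_i$ that contains it. Let $B_i\in\F_{T_i}$ be the event that none of $I_1,\dots,I_i$ is rich, and put $b_i=\E[H^\tau_{T_i};B_i]$. For $i<m$, let $G_i$ be the event that $\sigma\mapsto\bar S^\sigma(T_i)$ is constant on $I_{i+1}$ and $|S^\tau(T_i)|\le n\sqrt{T_i}$. By \eqref{size}, Proposition~\ref{jumps} and Hoeffding's inequality,
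\begin{align*}
\E[H^\tau_{T_i};G_i^c]&\le C(n\sqrt{T_i})^p\,r_{i+1}T_i^{(1-p)/2}+CT_ie^{-n^2/2}\\
&\le Cn2^{N-m}+C2^{6n}e^{-n^2/2}\le e^{-n^{1/4}}.
\end{align*}
On $G_i\cap A^\tau_{T_i}$, Proposition~\ref{low} applies to $I_{i+1}$ and $z=(S^\tau(T_i),T_i)$, because $n2^N\le2^m$. On that event it gives
\[
\E\big[H^\tau_{T_{i+1}}1_{\{I_{i+1}\text{ is rich}\}}\mid\F_{T_i}\big]\ge c_1(\e2^N)^p\,n^{-1/4}H^\tau_{T_i}\ge n^{-1/4}H^\tau_{T_i}.
\]
The martingale property then yields $b_{i+1}\le b_i-n^{-1/4}(b_i-e^{-n^{1/4}})$. Since $b_1\le h(0,0)$,
\begin{equation}\label{bm}
b_m\le Ce^{-n^{1/4}}.
\end{equation}

Now put $r=2^{-3n}$. Call a dyadic interval of length $r$ {\it bad} if it meets $\T$ and lies in no rich interval. Let $T^*=\lceil(nr)^{-2}\rceil\ge2T_m$. Suppose that $I$ is bad, and take for $\tau$ its left endpoint. Then either $B_m\cap A^\tau_{T^*}$ occurs, or $\sigma\mapsto\bar S^\sigma(T^*)$ jumps in $I$. By \eqref{surv}, \eqref{bm} and Proposition~\ref{jumps},
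\[
\P(I\text{ is bad})\le C(nr)^pb_m+Cr(nr)^{p-1}\le Cr^pn^{p-1}.
\]
Let $V_n$ be $\varphi(r)$ times the number of bad intervals in $J$. Then
\[
\E V_n\le C|J|\,n^{p-1}(\log n\log\log n)^p\longrightarrow0 .
\]

Let $Y_n$ be the sum of $\mu_{T(I)}(I)$ over the maximal rich intervals $I\subset J$. These intervals and the bad ones cover $\T\cap J$. So \eqref{rich} gives
\[
\Hm(\T\cap J)\le CY,\qquad\text{where }Y=\liminf_n\,(Y_n+V_n).
\]
The maximal rich intervals are disjoint, and the event that $I$ is one of them belongs to $\F_{T(I)}$. Hence, for $F\in\F_t$ and $n$ so large that $T_1\ge t$, \eqref{closure} gives $\E[Y_n;F]\le\E[\mu(J);F]$. By Fatou's lemma, $Y$ is integrable and $\E[Y\mid\F_t]\le\mu_t(J)$. Letting $t\to\infty$ gives $Y\le\mu(J)$.
\end{proof}

\subsection{Identification with the Local Time}

We need a Liouville property for the killed walk.

\begin{lem}\label{liou}
If $0\le\tilde h\le h$ and $\tilde h$ has the mean value property on $D$, then $\tilde h$ is a constant multiple of $h$.
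\end{lem}

\begin{proof}
The ratio $u=\tilde h/h$ is bounded and harmonic for the Doob $h$-transform of the killed walk. Run two independent copies of this chain from $z,z'\in D$. By \eqref{size} and \eqref{bulk}, for all large $t$ both are in $[-\kappa\sqrt t,\kappa\sqrt t]$ at time $t$ with probability at least $c$. Here $c$ does not depend on $z,z'$.

From such positions, two independent simple walks have probability at least $c$ to meet by time $2t$ and to stay in $[-2\kappa\sqrt t,2\kappa\sqrt t]$ until time $2t$. This follows from Donsker's theorem, since walks of the same parity cannot cross without meeting. As $h\asymp t^{p/2}$ in that region, the same holds for the transformed chains. Let them move together after they meet. This coupling gives $|u(z)-u(z')|\le(1-c)(\sup u-\inf u)$ for all $z,z'$, so $u$ is constant.
\end{proof}

For $\tau>0$, define
\[
f(\tau)=\limsup_{k\to\infty}\frac{\Hm(\T\cap[\tau-1/k,\tau+1/k])}{\mu([\tau-1/k,\tau+1/k])},
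\]
with $0/0=0$. By Propositions~\ref{Hlow} and~\ref{Hup} and the differentiation theorem for Radon measures, the restriction of $\Hm$ to $\T$ is $f\mu$, and $c\le f\le C$ holds $\mu$-almost everywhere.

Fix $a>0$ and set $\mu^a=1_{\{f>a\}}\mu$. Define $f$ and $\mu^a$ in the same way for every starting site $z\in D$. By stationarity in $\tau$, we have $\E_z\mu^a(J)=h^a(z)|J|$ for some $h^a(z)\in[0,h(z)]$. Put $h^a=0$ off $D$.

Given $\F_t$, a bounded interval $J$ splits into finitely many intervals on which $\bar S^\tau(t)$ is constant. Their endpoints, and the intervals on which the walk is dead, carry no $\mu$-mass. In the interior of an interval on which $\bar S^\tau(t)=x$, the objects $\T$, $\mu$ and $f$ agree with those for the starting site $(x,t)$. The latter are independent of $\F_t$. Consequently
\begin{equation}\label{local}
\E_z[\mu^a(J)\mid\F_t]=\int_Jh^a(S^\tau(t),t)\,1_{A_t^\tau}\,d\tau .
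\end{equation}
Taking expectations after one step shows that $h^a$ has the mean value property. By Lemma~\ref{liou}, $h^a=\gamma_ah$ for a constant $\gamma_a$.

The right side of \eqref{local} is thus $\gamma_a\mu_t(J)$. Letting $t\to\infty$ gives $\mu^a=\gamma_a\mu$ almost surely. The density of $\mu^a$ is an indicator and $\mu$ is not almost surely zero, so $\gamma_a\in\{0,1\}$. Applying this to all rational $a$ shows that $f$ is $\mu$-almost everywhere equal to a deterministic constant $c_*\in[c,C]$. This proves \eqref{identity}.

\subsection{Positivity}

The arrow dynamics is ergodic, so $\mu([0,n])/n\to h(0,0)>0$ almost surely. Hence $\T\neq\emptyset$. Since $\mu$ is locally finite, the next proposition completes the proof of Theorem~\ref{main}.

\begin{prop}
For every dyadic interval $J$ with $|J|\le1$,
\[
\P\big(\T\cap J\ne\emptyset,\ \mu(J)=0\big)=0 .
\]
\end{prop}

\begin{proof}
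We build a random tree. A node is a pair $(I,z)$, where $I\subset J$ is a half-open interval of length $r>0$, the site $z=(y,s)\in D$ satisfies $2s\le r^{-2}$, and $\bar S^\tau(s)=y$ for all $\tau\in I$. The root is $(J,(0,0))$.

To form the children of $(I,z)$, put $t=\lceil r^{-2}\rceil>s$. Split $I$ into the maximal intervals on which $\bar S^\tau(t)$ is constant, and discard those on which the walk is dead. Cut each remaining interval in half, and pair each half with its site at time $t$. These pairs are again nodes, since $t\le2r^{-2}$. A node with time coordinate $s$ is determined by $\F_s$. By \eqref{surv} and Proposition~\ref{jumps}, its expected number of children given $\F_s$ is at most $C_3h(z)r^p$, for a constant $C_3$.

Call the node {\it light} if $C_3h(z)r^p\le1/2$, and {\it heavy} otherwise. From any node, the expected number of descendants reached through $k$ consecutive light nodes is at most $2^{-k}$. So almost surely every infinite line of descent contains infinitely many heavy nodes.

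A point of $\T\cap J$ determines an infinite line of descent. At a heavy node $(I,z)$ with time coordinate $s$, \eqref{L2} and \eqref{closure} give
\[
\P(\mu(J)>0\mid\F_s)\ge\frac{r^2h(z)^2}{C\big(r^2h(z)^2+r^{2-p}h(z)\big)}\ge c .
\]
On $\{\T\cap J\ne\emptyset\}$, this inequality almost surely holds for infinitely many $s$. By L\'evy's zero--one law, $\mu(J)>0$ almost surely on that event.
\end{proof}

\appendix
\section{Estimates for a Single Walk (Proof of Lemma~\ref{rw})}

For one-sided square-root boundaries, a harmonic function was constructed for general walks by Denisov, Sakhanenko, Terveer and Wachtel~\cite{DSTW}. We need uniform bounds, also in the two-sided case. For the simple walk with $p\le1$, the usual method of correcting the Brownian harmonic function gives them quickly.

\medskip
{\it Proof of \eqref{harm} and \eqref{size}.}
If $K'<\infty$, let $\psi$ be the positive principal eigenfunction, extended to the real line as a solution of \eqref{ode}. If $K'=\infty$, let
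\[
\psi(u)=\int_0^\infty\big(1-e^{-\theta u-\theta^2/2}\big)\theta^{-1-p}\,d\theta .
\]
This function has positive derivative, vanishes at $-K$ by \eqref{sato}, and is of order $u^p$ as $u\to\infty$. In both cases
\[
V(x,t)=t^{p/2}\psi(x/\sqrt t)
\]
satisfies $\partial_tV+\frac12\partial_x^2V=0$. The first four derivatives of $\psi$ are bounded within distance $j+1$ of $(-K,K')$. The zeros of $\psi$ at the finite endpoints are simple. Hence $\psi(u)\asymp d(1+d)^{p-1}$ on $(-K,K')$, where $d$ is the distance from $u$ to the boundary of that interval.

For $(x,t)\in D$ with $t\ge1$, Taylor's formula gives
\[
\tfrac12V(x-1,t+1)+\tfrac12V(x+1,t+1)-V(x,t)=O(t^{p/2-2}).
\]
A site at which the walk first leaves $D$ is within distance $j+1$ of a zero of $V(\cdot,t)$, so $|V|\le Cg_t$ there. The errors above are summable and $g$ is nonincreasing. Optional stopping therefore shows that
\[
h(z)=\lim_{n\to\infty}\E_z[V(S(n),n);A_n]
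\]
exists and has the mean value property on $D$, and that
\begin{equation}\label{hV}
|h(x,t)-V(x,t)|\le Cg_t\qquad(t\ge1)
\end{equation}
on $D$. With $h=0$ off $D$, the bound \eqref{hV} also holds at the exit sites. Since $|\partial_xV|\le Cg_t$, we obtain \eqref{harm}. Moreover $V\ge-Cg_t$ on $D$, and $\P_z(A_n)\to0$ by the law of the iterated logarithm. So $h\ge0$.

The upper bound in \eqref{size} follows from \eqref{hV}. So does the lower bound at the sites where both $\delta$ and $t$ exceed a large constant. From any other site of $D$, a path in $D$ of bounded length leads to such a site. If $t$ is large, the path steps away from the nearer boundary. If $t$ is bounded, it moves to $0$ and then oscillates between $0$ and a neighbor. The oscillation is possible because $\max\{K,K'\}>1$; indeed $p(1,1)=2$, with eigenfunction $1-u^2$. The mean value property now gives $h\ge cg_t$ at these remaining sites, which completes the proof of \eqref{size}.

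\medskip
{\it Proof of \eqref{surv}.}
First let $u=t-s\le s$, and write $\delta=\delta(z)$. If $s$ is bounded or $\delta\ge\sqrt u$, the right side of \eqref{surv} is bounded below and there is nothing to prove. Otherwise $h(z)\asymp g_s\delta$, and it suffices to show that $\P_z(A_t)\le C\delta/\sqrt u$.

Suppose that the nearer boundary is the left one; the other case is symmetric. Put $v=K/(2\sqrt s)$ and $Y_k=\delta+S(s+k)-y+vk$. By concavity of the square root, $A_t$ implies the increasing event
\[
E=\{Y_k\ge1\text{ for all }k\le u\}.
\]
We may assume that $\theta=3v\le1$, and then $e^{-\theta v}\cosh\theta\ge1$. So $1-e^{-\theta Y_k}$, stopped when $Y$ first drops below $1$, is a nonnegative supermartingale. With Harris' inequality, this gives
\[
c\,\P_z(E)\le\P_z\big(E,\ S(t)-y\ge\sqrt u\big)\le\frac{\theta\delta}{1-e^{-\theta\sqrt u}}\le\frac{C\delta}{\sqrt u}.
\]
For $t>2s$, apply the case just proved at time $\lceil t/2\rceil$ and use the martingale property of $H$.

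\medskip
{\it Proof of \eqref{bulk}.}
Let $m=\lceil t/2\rceil\ge2s$. The hypotheses give $h(z)\le Ct^{p/2}$. By \eqref{harm} and \eqref{surv},
\[
\E_zH_m^2\le h(z)^2+Ch(z)\sum_{k=s}^{m-1}\frac{g_k}{\sqrt{1+k-s}}\le Ch(z)\,t^{p/2},
\]
and $\P_z(A_m)\le Ch(z)t^{-p/2}$. Hence each of the events $\{H_m>Mt^{p/2}\}$ and $\{H_m<t^{p/2}/M\}$ contributes at most $Ch(z)/M$ to $\E_zH_m=h(z)$. For a large constant $M$, it follows that
\[
\P_z\big(M^{-1}\le H_mt^{-p/2}\le M\big)\ge\frac{h(z)}{2Mt^{p/2}} .
\]
On this event the walk is alive at time $m$. By \eqref{size}, for large $t$ the ratio $S(m)/\sqrt m$ then lies in a fixed compact subset of $(-K,K')$. By Donsker's theorem, the conditional probability of remaining in $D$ and ending in $[-\kappa\sqrt t,\kappa\sqrt t]$ at time $t$ is at least $c$. This proves \eqref{bulk}.\qed

\begin{thebibliography}{99}

\bibitem{BG} R.~M.~Blumenthal and R.~K.~Getoor, {\it Markov Processes and Potential Theory}, Academic Press, 1968.

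\bibitem{Br} L.~Breiman, First exit times from a square root boundary, {\it Proc.\ Fifth Berkeley Symp.\ Math.\ Statist.\ Probab.}, Vol.~II, Part~2 (1967), 9--16.

\bibitem{DM} A.~Dembo and S.~Mukherjee, Persistence of Gaussian processes: non-summable correlations, {\it Probab.\ Theory Related Fields} {\bf169} (2017); arXiv:1508.06659.

\bibitem{DSTW} D.~Denisov, A.~Sakhanenko, S.~Terveer and V.~Wachtel, Random walks with square-root boundaries: the case of exact boundaries $g(t)=c\sqrt{t+b}-a$, arXiv:2501.04554.

\bibitem{FNRS} L.~R.~G.~Fontes, C.~M.~Newman, K.~Ravishankar and E.~Schertzer, Exceptional times for the dynamical discrete web, {\it Stochastic Process.\ Appl.} {\bf119} (2009); arXiv:0808.3599.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm, The Fourier spectrum of critical percolation, {\it Acta Math.} {\bf205} (2010), 19--104.

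\bibitem{HPS97} O.~H\"aggstr\"om, Y.~Peres and J.~E.~Steif, Dynamical percolation, {\it Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} {\bf33} (1997), 497--528.

\bibitem{HPS15} A.~Hammond, G.~Pete and O.~Schramm, Local time on the exceptional set of dynamical percolation, and the incipient infinite cluster, arXiv:1208.3826.

\bibitem{HW} C.~Howitt and J.~Warren, Dynamics for the Brownian web and the erosion flow, {\it Stochastic Process.\ Appl.} {\bf119} (2009), 2028--2051.

\bibitem{J} D.~Jenkins, Superdiffusive and subdiffusive exceptional times in the dynamical discrete web, {\it Stochastic Process.\ Appl.} {\bf125} (2015); arXiv:1112.3380.

\bibitem{RT} C.~A.~Rogers and S.~J.~Taylor, Functions continuous and singular with respect to a Hausdorff measure, {\it Mathematika} {\bf8} (1961), 1--31.

\bibitem{Sa} S.~Sato, Evaluation of the first-passage time probability to a square root boundary for the Wiener process, {\it J.\ Appl.\ Probab.} {\bf14} (1977), 850--856.

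\bibitem{SS} O.~Schramm and J.~E.~Steif, Quantitative noise sensitivity and exceptional times for percolation, {\it Ann.\ of Math.} {\bf171} (2010), 619--672.

\bibitem{TW} S.~J.~Taylor and J.~G.~Wendel, The exact Hausdorff measure of the zero set of a stable process, {\it Z.\ Wahrsch.\ Verw.\ Gebiete} {\bf6} (1966), 170--180.

\end{thebibliography}

\end{document}
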